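\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\tensor}{\otimes}
\def\SL{\mathsf{SL}}
\def\GL{\mathsf{GL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fr}{Fr}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bN{{\mathbb N}}
\def\bP{{\mathbb P}}
\def\bF{{\mathbb F}}
\def\Fbar{\overline{\mathbb F}_p}

\begin{document}
\title[Strongly semistable reduction]{Strongly semistable reduction over global function fields is undecidable}
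\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every positive characteristic there is a curve on which it is undecidable whether a strongly stable $\SL_2$-bundle defined over $\bF_q(s)$ has infinitely many places of strongly semistable reduction. This is the function field version of a question of Miyaoka. We also determine the projections of the strongly semistable loci of families over $\Fbar$: they are exactly the recursively enumerable sets which are stable under a power of Frobenius.
\end{abstract}
\maketitle

In characteristic $0$ all vector bundles associated to a semistable principal bundle under a semisimple group are semistable. In characteristic $p$ this holds for representations of low height \cite{IMP}, but not in general. Both halves of Heinloth's article \cite{Heinloth} on Behrend's conjecture turn on this point: his bounds for exceptional groups come from representations of low height, and his counterexample comes from a rank $2$ bundle which is destabilised by Frobenius. The bundles which behave well for all representations are the \emph{strongly semistable} ones, i.e.\ those whose Frobenius pull-backs are all semistable (\cite{RR}, Theorem 3.23). One would therefore like to know which members of a family have this property. The aim of this article is to show that, already for $\SL_2$, the answer is as complicated as it can possibly be.

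Let us first recall the standard form of the problem. Miyaoka (\cite{Miyaoka}, Problem 5.4) asked whether a semistable bundle on a curve in characteristic $0$ has strongly semistable reduction at a dense set of primes. Brenner \cite{Brenner} showed that infinitely many primes can be bad. In equal characteristic the generic fibre has to be strongly semistable, and the question reads as follows.

\begin{question}\label{Frage}
Let $C/\bF_q$ be a smooth projective curve and let $\cE$ be a strongly semistable bundle on $C_{\bF_q(s)}$. Is the reduction of $\cE$ strongly semistable at infinitely many places of $\bF_q(s)$?
\end{question}

Here we extend $\cE$ to $C\times S$ for a dense open $S\subset\bP^1$. The answer does not depend on the extension. In degree $0$ strong semistability means that $\cO(1)$ is nef on $\bP(\cE)$, so in rank $2$ this is also a question on nef divisors on ruled surfaces. If the curve is allowed to vary, Monsky's computations of Hilbert--Kunz multiplicities give families in characteristics $2$ and $3$ for which the answer is negative (\cite{Monsky}, see \cite{Langer}, Example 5.3). One could still hope for a criterion separating the good families from the bad ones. We will see that there is no effective criterion.

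We call a bundle \emph{strongly stable} if all its Frobenius pull-backs are geometrically stable. For a family of bundles $\cE$ parametrised by $S$ we put
$$\Sigma(\cE):=\{s\in S(\Fbar)\mid \cE_s \text{ is strongly semistable}\}.$$
Finally, $W_j\subset\bN$ denotes the set of inputs on which the $j$-th Turing machine halts.

\begin{theorem}\label{main}
Let $p$ be a prime.
\begin{enumerate}
\item There are a curve $C$ over a finite field $\bF_q$ of characteristic $p$ and a computable sequence $(\cE_j)_{j\in\bN}$ of strongly stable $\SL_2$-bundles on $C_{\bF_q(s)}$, such that $\cE_j$ has infinitely many places of strongly semistable reduction if and only if $W_j$ is infinite.
\item For a subset $A\subset\Fbar^{\,r}$ the following are equivalent:
\begin{enumerate}
\item $A$ is recursively enumerable and stable under some power of Frobenius.
\item $A=\pi(\Sigma(\cE))$ for a family $\cE$ of vector bundles of degree $0$ on a curve over $\Fbar$, parametrised by a variety $S$, and a morphism $\pi:S\to\bA^r$.
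\end{enumerate}
In (b) one can take $\cE$ to be a family of stable $\SL_2$-bundles, $S$ an open subset of an affine space and $\pi$ a coordinate projection.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item For $\SL_2$-bundles on the curve of Theorem \ref{main}(1), Question \ref{Frage} is $\Pi^0_2$-complete. In particular, neither the bundles with a positive answer nor those with a negative answer can be listed by an algorithm.
\item There is a curve over $\Fbar$ on which it is undecidable whether a family of stable $\SL_2$-bundles has a strongly semistable member over $\Fbar$.
\item Question \ref{Frage} is undecidable for $G$-bundles, for any split reductive group $G$ which is not a torus. If $p\geq5$, it is undecidable for vector bundles of a suitable fixed rank on any given hyperelliptic curve of genus $>1$ over a finite field, after enlarging that field.
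\end{enumerate}
\end{corollary}

The proof of Theorem \ref{main} has a geometric and an arithmetic part. For a curve $C/\bF_q$ we write $\Fr$ for the $q$-Frobenius of $C$ and for its base changes $\Fr\times\id$. The geometric part says that any algebraic dynamical system occurs, up to birational equivalence, inside the map $\Fr^*$ on the moduli space of $\SL_2$-bundles on some curve.

\begin{theorem}\label{embedding}
Let $k$ be a finite field and $T=\bG_{m,k}^n$. Let $g\neq0$ be a regular function on $T$, let $U\subset T$ be the locus $g\neq 0$ and let $f:U\to T$ be a morphism. Then there are a finite extension $\bF_q$ of $k$, a curve $C/\bF_q$ and an $\SL_2$-bundle $\cE$ on $C\times T$ such that:
\begin{enumerate}
\item All geometric fibres $\cE_u$ are stable. If $u,u'$ are points of $T$ with values in an $\bF_q$-algebra and $\cE_u\cong\cE_{u'}$, then $u=u'$.
\item $\Fr^*\cE\cong(\id\times f)^*\cE$ on $C\times U$.
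\item If $u$ is a geometric point with $g(u)=0$, then $\Fr^*\cE_u$ is unstable.
\end{enumerate}
\end{theorem}

This alone does not give undecidability, because a polynomial map cannot branch according to whether a quantity vanishes. The arithmetic part supplies a substitute for branching. If $t\in\Fbar^*$ has order $N$, then the sequence $\prod_{i=1}^n(1-t^i)^{p-1}$ ends with $1,0,0,\dots$, and this signal lets a polynomial recursion stop a loop after $N$ steps and start another one. For part (1) of Theorem \ref{main} the second loop reads a whole tuple of integers off the prime factorisation of $N$, so that one parameter suffices. We then apply theorems of Matiyasevich \cite{Mat} and Demeyer \cite{Demeyer}.

For curves of small genus in small characteristic, Frobenius pull-back on the moduli space has been computed by Laszlo and Pauly \cite{LP} and by Ducrohet \cite{Ducrohet}, and Laszlo \cite{Laszlo} found a line fixed by its square. The idea that recurrence over a finite field can force instability goes back to Monsky's examples. Our use of elementary matrices to evaluate formulas is in the spirit of Ben-Or and Cleve \cite{BC}. Note that our curves depend on $p$, so we do not settle Miyaoka's original question in mixed characteristic.

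In Section \ref{reduction} we use Theorem \ref{embedding} to pass from bundles to orbits of polynomial maps, and we deduce the corollary from Theorem \ref{main}. Sections \ref{programs} to \ref{stability} contain the proof of Theorem \ref{embedding}. In Section \ref{clock} we construct the loops, and in Sections \ref{oneparameter} and \ref{enumerable} we prove the two parts of Theorem \ref{main}.

\section{Reduction to orbits of polynomial maps}\label{reduction}

Curves are smooth, projective and geometrically connected, and we view $\SL_2$-bundles as vector bundles of rank $2$ with trivial determinant. Throughout, $\Omega$ denotes an algebraically closed field containing $\Fbar$. On $C_\Omega$ the morphism $\Fr$ differs from a power of the absolute Frobenius by an automorphism of $\Omega$. A bundle with a (semi-)stable pull-back is (semi-)stable. So strong (semi-)stability can be tested with the powers of $\Fr$.

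We call a closed subset $Z\subsetneq\bA^n_k$ \emph{admissible} if it is a finite union of sets, each defined by three equations over $k$. Assuming Theorem \ref{embedding} we get:

\begin{lemma}\label{orbits}
Let $k$ be a finite field, $\Psi:\bA^n_k\to\bA^n_k$ a polynomial map and $Z\subset\bA^n_k$ admissible. Then there is a family $\cE$ of stable $\SL_2$-bundles on a curve over a finite extension of $k$, parametrised by
$$T=\Big\{(x,s)\in\bA^n\times\bA^1 \;\Big|\; s\prod_i(x_i+s)\neq0\Big\},$$
such that for all $x\in\Omega^n$ and $s\in\Omega$:
\begin{enumerate}
\item If $(x,s)\in T$ and $\cE_{x,s}$ is strongly semistable, then the orbit $x,\Psi(x),\dots$ avoids $Z$.
\item If the orbit avoids $Z$ and $1,s,s^2$ are linearly independent over $k(x)$, then $(x,s)\in T$ and $\cE_{x,s}$ is strongly stable.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $s$ and $x_i+s$ identify $T$ with $\bG_m^{n+1}$. Write $Z$ as the union of the sets $H_{l0}=H_{l1}=H_{l2}=0$ and apply Theorem \ref{embedding} to
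$$g=\prod_i(\Psi_i(x)+s)\prod_l\big(H_{l0}(x)+H_{l1}(x)s+H_{l2}(x)s^2\big),\qquad f(x,s)=(\Psi(x),s).$$
The first product ensures that $f$ maps $U$ to $T$. Let $(x,s)\in T$. If $g$ vanishes at one of the points $(\Psi^i(x),s)$, then for the first such $i$ the bundle $(\Fr^{i+1})^*\cE_{x,s}$ is unstable. Otherwise $(\Fr^i)^*\cE_{x,s}\cong\cE_{\Psi^i(x),s}$ is stable for all $i$. Since $g$ vanishes above $Z$, we get (1). In (2) the orbit has coordinates in $k(x)$, so $(x,s)\in T$ and no factor of $g$ vanishes along the orbit.
\end{proof}

Next we prove the easy implication (b)$\Rightarrow$(a) of Theorem \ref{main}(2). As observed by Lange and Stuhler \cite{LS}, a bundle $\cE$ of degree $0$ on a curve over a finite field is strongly semistable if and only if $(\Fr^a)^*\cE\cong(\Fr^b)^*\cE$ for some $a<b$. Indeed, there are only finitely many semistable bundles of given rank and degree, whereas the pull-backs of a subbundle of positive degree have unbounded degree. Such an isomorphism can be found by a search, so $\Sigma(\cE)$ and its image are recursively enumerable. They are stable under a power of Frobenius because all the data descend to a finite field.

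\begin{proof}[Proof of Corollary \ref{cor}, assuming Theorem \ref{main}]
The places of strongly semistable reduction can be listed, so having infinitely many of them is a $\Pi^0_2$-condition. The set of $j$ with $W_j$ infinite is $\Pi^0_2$-complete (\cite{Soare}, Chapter IV). This gives (1). For (2) choose a non-recursive, recursively enumerable set $W\subset \bN$, let $A\subset\Fbar$ be the set of elements whose degree lies in $W$, and restrict $\cE$ to the fibres of $\pi$.

For (3) let $\SL_2\to G$ be the homomorphism attached to a root $\alpha$. If $\cE$ is a strongly semistable $\SL_2$-bundle, then the adjoint bundle of the induced $G$-bundle is strongly semistable by \cite{RR}, Theorem 3.23, and hence so is the $G$-bundle. Conversely, a line subbundle of positive degree in a Frobenius pull-back of $\cE$ induces a reduction to the parabolic subgroup $P$ defined by $\alpha^\vee$, for which the bundle associated to $\Lie(P)$ has positive degree. So we may use the $G$-bundles induced by the $\cE_j$.

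Finally let $X/\Fbar$ be hyperelliptic of genus $>1$, with $p\geq 5$. By Bogomolov and Tschinkel (\cite{BT}, Theorem 1.7) every curve over $\Fbar$ is dominated by a finite \'etale cover of $X$. Choose such a cover $\pi:X'\to X$ with a finite map $\rho:X'\to C$. We may assume that $\pi$ is Galois, so that $\pi^*\pi_*\rho^*\cE$ is the sum of the conjugates of $\rho^*\cE$. In degree $0$ strong semistability is the same as nefness, which can be tested after a finite pull-back. Thus $\pi_*\rho^*\cE$ is strongly semistable if and only if $\cE$ is, and we may use the bundles $\pi_*\rho^*\cE_j$.
\end{proof}

\section{Programs}\label{programs}

We now begin the proof of Theorem \ref{embedding}. In this section we decompose $f$ into elementary steps, each of which will later be carried out by a Frobenius pull-back. Write $T=\Spec R$ with $R=k[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $R'=R[1/g]$, so that $f$ is a homomorphism $f^*:R\to R'$. After enlarging $k$ we fix $a\in k^*$ with $a^2\neq1$.

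Let $A$ be a $k$-algebra. We call a $2\times2$ matrix over $A$ \emph{nilpotent} if its trace and determinant vanish. If $X$ is nilpotent, then $X^2=0$ and $1+X\in\SL_2(A)$. If $X,Y$ are nilpotent and $XY=0$, then $X+Y$ is nilpotent. A \emph{line} is a submodule of $A^2$ spanned by the first column of an element of $\SL_2(A)$. We write $e_1,e_2$ for the standard basis and $e_{12},e_{21}$ for the off-diagonal matrix units.

\begin{definition}
A \emph{program} has \emph{slots} $1,\dots,m$. Three of them, $1$, $2$ and some $\tau$ with $2<\tau<m$, are \emph{flag slots}; the others are \emph{matrix slots}. A \emph{state} over $A$ consists of a nilpotent matrix $X_j$ for each matrix slot and two lines $L_j^+,L_j^-$ for each flag slot. The program acts on states by the following steps $1,\dots,m$.

Let $i$ be a matrix slot. For each slot $j\neq i$ the program contains at most one of the following instructions:
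\begin{itemize}
\item \emph{$i$ is added to $j$} with a coefficient $c_{ij}\in k^*$. Here $j$ is a matrix slot and $X_j$ is replaced by $X_j+c_{ij}X_i$. This is permitted only if $X_iX_j=0$.
\item \emph{$i$ moves $j$}. Either $j$ is a matrix slot and $X_j$ is replaced by $(1+X_i)X_j(1-X_i)$, or $j=\tau$ and $L_\tau^+$ is replaced by $(1+X_i)L_\tau^+$.
\end{itemize}
Step $i$ carries out these instructions and then replaces $X_i$ by $0$.

Let $i$ be a flag slot. Then step $i$ is permitted only if $A^2=L_i^+\oplus L_i^-$. In this case we denote by $\lambda_i(h)$ the matrix acting by $h^{\pm1}$ on $L_i^\pm$. Steps $1$ and $2$ do not change the state. Step $\tau$ conjugates $X_{\tau+1}$ by $\lambda_\tau(a)$.
\end{definition}

We put $c_{ij}=0$ if $i$ is not added to $j$. The slots $1$ and $2$ will only serve to make our bundles stable and to distinguish them from each other.

\begin{lemma}\label{program}
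There are a program and a state $\sigma$ over $R$ such that:
\begin{enumerate}
\item In $\sigma$ the lines $L_1^+,L_1^-,L_2^+,L_2^-$ are spanned by $e_1,e_2,e_1+e_2,e_1+ae_2$, and $x_1e_{12},\dots,x_ne_{12}$ occur among the matrices.
\item Starting from $\sigma$, the steps $1,\dots,\tau-1$ are permitted over $R$. After these steps $L_\tau^-$ is spanned by $e_1$ and $L_\tau^+$ by $e_1+ge_2$.
\item Over $R'$ all steps are permitted, and together they transform $\sigma$ into $f^*\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with the slots $1,2$, followed by \emph{input slots}. In $\sigma$ these contain $e_{21}$ and the matrices $ye_{12}$, where $y$ runs through $x_1^{-1},\dots,x_n^{-1}$ and the squarefree monomials, including $1$. We then append slots one at a time. All appended matrix slots contain $0$ in $\sigma$. Call a matrix \emph{available} if, after appending matrix slots and instructions directed at them, we can arrange that some slot $i$ contains this matrix at the beginning of step $i$.

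If $X$ is available, so is $cX$ for $c\in k$: add its slot to a new slot. If $X$ and $Y$ are available, we may thus assume that the slot of $X$ comes after that of $Y$. Append a slot, add $Y$ to it, and let the slot of $X$ either move it or be added to it. This shows that $(1+X)Y(1-X)$ is available, and that $X+Y$ is available if $XY=0$.

Call a function $y$ available if $ye_{12}$ is. These functions form a $k$-vector space. We use the two identities
\begin{gather}
(1+be_{12})(1-b^{-1}e_{21})(1+be_{12})=\begin{pmatrix}0&b\\-b^{-1}&0\end{pmatrix},\label{weyl}\\
\gamma e_{21}\gamma^{-1}=-b^2e_{12}\quad\text{if }\gamma\in\SL_2\text{ and }\gamma e_2=be_1.\label{square}
\end{gather}
Conjugating by (\ref{weyl}) with $b=1$ we see that $ye_{21}$ is available whenever $y$ is. Hence, if $y$, $b$ and $b^{-1}$ are available, so is $b^2y$. It follows that all Laurent monomials, and thus all elements of $R$, are available.

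Now append a slot producing $ge_{21}$, followed by the flag slot $\tau$ and the slot $\tau+1$. In $\sigma$ both $L_\tau^\pm$ are spanned by $e_1$. We let the slot producing $ge_{21}$ move $\tau$, and we add it to $\tau+1$. This gives (2), and step $\tau$ is permitted over $R'$. We have
$$\lambda_\tau(a)e_2=be_1+ae_2,\qquad b=(a-a^{-1})/g.$$
So $\gamma=(1+cge_{21})\lambda_\tau(a)$ with $c=-a/(a-a^{-1})$ satisfies $\gamma e_2=be_1$. Slot $\tau+1$ produces the conjugate of $ge_{21}$ by $\lambda_\tau(a)$, and $cge_{21}$ is available. By (\ref{square}) the function $-gb^2=-(a-a^{-1})^2/g$ is available. So we can now multiply by $g^{-2}$, and all of $R'$ is available.

Append a slot producing $-ge_{21}$ and let it move $\tau$. This restores $L_\tau^+$. Finally, for every input slot $j$ with initial content $X_j$, append a slot producing $f^*X_j$ and add it to $j$, which has been empty since step $j$. Nothing is added to any other matrix slot after its own step, so the final state is $f^*\sigma$.
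\end{proof}

\section{The curve and the bundles}\label{curve}

Fix a program as in Lemma \ref{program}. We will store the content of each slot in a very small modification of the trivial bundle on a cover of $\bP^1$. Frobenius enlarges these modifications. When one of them has become large we remove it, or shrink it, by a change of the generic trivialisation. This change is nearly constant at the other slots, and its effect there is one step of the program.

We first choose disjoint finite sets $M_j\subset\bA^1(k)$ of \emph{marked points}, one for each slot. Let $z$ be the coordinate on $\bA^1$. Enlarging $k$, choose distinct points $z_1^\pm,z_2^\pm$ and a further point $z_j$ for each matrix slot. Choose a rational function $h_\tau$ which takes the value $a$ at $z_{\tau+1}$ and the value $1$ at $\infty$ and at the other chosen points. Enlarge $k$ a last time so that it contains the zeros and poles of $h_\tau$, and put
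$$h_j=\Big(\frac{z-z_j^+}{z-z_j^-}\Big)^{|k|-1}\qquad(j=1,2).$$
For a matrix slot let $M_j=\{z_j\}$, and for a flag slot let $M_j$ be the set of zeros and poles of $h_j$. For a flag slot $i$ and a marked point $P\notin M_i$ we then have
\begin{equation}\label{values}
h_i(P)=1,\quad\text{except that } h_\tau(z_{\tau+1})=a.
\end{equation}
Let $\nu$ be the number of marked points, and let $B\geq\nu$ bound the orders of the zeros and poles of the $h_j$. Choose a power $Q\geq16\nu B$ of $|k|$ and put
$$q=Q^m,\qquad\delta=2B/Q\leq1/(8\nu).$$
We write $[i]\in\{0,\dots,m-1\}$ for the residue of $i$ modulo $m$.

Let $i$ be a matrix slot. Consider the $\nu$ points consisting of $\infty$ and the marked points other than $z_i$. Let $\theta_i$ be a polynomial of degree $\nu$ in $1/(z-z_i)$ vanishing at all of them. For a marked point $P\neq z_i$ let $\psi_{i,P}$ be the polynomial of degree $<\nu$ in $1/(z-z_i)$ which is $1$ at $P$ and $0$ at the others. Put $\epsilon_i=(z-z_i)/(z-z_{i'})$ for some matrix slot $i'\neq i$. Put $\alpha_{i,P}=1$ if $P=z_j$ and $i$ moves $j$, or if $P$ is a zero of $h_\tau$ and $i$ moves $\tau$. Otherwise put $\alpha_{i,P}=0$. We consider the following system, with one unknown $\xi_i$ and one equation for each matrix slot:
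\begin{equation}\label{system}
\xi_i^q-\epsilon_i\xi_i+\varphi_i=0,\qquad
\varphi_i:=\theta_i+\sum_{P\neq z_i}\alpha_{i,P}\psi_{i,P}+\sum_{j\neq i}c_{ij}\psi_{i,z_j}\xi_j^{Q^{[i-j]}}.
\end{equation}
Its coefficients are regular on the complement $V\subset\bP^1$ of the points $z_j$ of the matrix slots. All terms other than $\xi_i^q$ have degree $<q$. The Jacobian matrix is $\diag(-\epsilon_i)$, because $[i-j]>0$ for $j\neq i$. So (\ref{system}) defines a finite \'etale cover of $V$. It has the rational point $\xi=0$ above $\infty$. Let $C_1$ be the smooth projective model of the connected component through this point. It is geometrically connected. We denote its degree over $\bP^1$ by $d_1$ and put $d=(q-1)d_1$.

Choose a squarefree polynomial $\Pi\in k[z]$ of degree $>3d$ which vanishes on $M_1\cup M_2\cup M_\tau$ and has all its zeros in $V$. We define $C\to C_1$ by adjoining a $(q-1)$-th root of $\Pi$. This cover is totally ramified above the zeros of $\Pi$. Hence $C$ is geometrically connected, of degree $d$ over $\bP^1$. Put $K=k(C)$.

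For a point $v$ of $C$ we write $e_v$ for its ramification index over $\bP^1$. We also write $v$ for its valuation, normalised so as to extend that of $\bP^1$. Thus $v(K^*)=\frac1{e_v}{\mathbb Z}$, and $e_v=q-1$ above the marked points of flag slots.

\begin{lemma}\label{poles}
Let $i$ be a matrix slot.
\begin{enumerate}
\item $v(\xi_i)\geq-2B/q$ for all $v$.
\item If $v$ lies above a marked point $P\neq z_i$, then
$$\varphi_i=\alpha_{i,P}+c_{ij}\xi_j^{Q^{[i-j]}}+\rho\quad\text{with }v(\rho)\geq1-\delta,$$
where the middle term is present only if $P=z_j$ for a matrix slot $j$.
\item $\xi_i$ has a pole at every $v$ above $z_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ be the maximum of the $-v(\xi_j)$. If $\mu>0$, the equation for an index attaining it gives $q\mu\leq\nu+\mu q/Q$, which proves (1). In particular $v(\xi_j^{Q^r})\geq-\delta$ for $r<m$. Now (2) follows from the values of $\theta_i$ and the $\psi_{i,P'}$ at $P$. Above $z_i$ we have $v(\theta_i)=-\nu$, and the other terms of $\varphi_i$ have valuation $\geq1-\nu-\delta$. So $\varphi_i$ has a pole, and (3) follows from (\ref{system}).
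\end{proof}

Next we describe bundles by lattices. Let $A$ be a $k$-algebra and $\cO_{v,A}=\cO_{C,v}\tensor_kA$. We say that an element of $K\tensor A$ has valuation $\geq c$ at $v$ if it lies in $\{y\in K\mid v(y)\geq c\}\tensor A$. Suppose we are given $\gamma_v\in\SL_2(K\tensor A)$ for the points $v$ above the marked points, and put $\gamma_v=1$ elsewhere. Gluing trivial bundles along the $\gamma_v$ gives an $\SL_2$-bundle on $C\times\Spec A$. It depends only on the lattices $\Lambda_v=\gamma_v\cO_{v,A}^2$, and its formation commutes with base change. An isomorphism between two such vector bundles is an element of $\GL_2(K\tensor A)$ which maps $\Lambda_v$ onto $\Lambda'_v$ for all $v$.

For $v$ above $M_j$, where $j$ is a flag slot, fix $\zeta_v\in K$ with $v(\zeta_v)=|v(h_j)|/(q-1)$. Given a state $\sigma$ over $A$ and $0\leq i\leq m$, we define a bundle $\cE(\sigma,i)$ as follows. For $v$ above $M_j$ put $r=[i-j]$ and
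\begin{equation}\label{lattices}
\gamma_v=\begin{cases}1+\xi_j^{Q^r}X_j&\text{for a matrix slot } j,\\[2pt]
\beta\cdot\diag(\zeta_v^{-Q^r},\zeta_v^{Q^r})&\text{for a flag slot } j.\end{cases}
\end{equation}
Here $\beta\in\SL_2(A)$ is a matrix whose first column spans $L_j^+$ if $v$ is a zero of $h_j$, and $L_j^-$ if $v$ is a pole. The lattice $\Lambda_v$ depends only on this line. By Lemma \ref{poles} and the choice of $B$,
\begin{equation}\label{small}
\text{the entries of }\gamma_v^{\pm1}\text{ have valuation}\geq-2BQ^{r-m}\geq-\delta.
\end{equation}
In particular, $\Lambda_v$ is fixed by every $H\in\SL_2(K\tensor A)$ for which the entries of $H-1$ have valuation $\geq2\delta$. Note that $1-\delta\geq2\delta$.

Let $F:C\to C$ be the $Q$-Frobenius. It is a $k$-morphism, and $F^m=\Fr$.

\begin{proposition}\label{step}
If step $i$ is permitted for a state $\sigma$ over $A$ and transforms it into $\sigma'$, then $F^*\cE(\sigma,i-1)\cong\cE(\sigma',i)$.
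\end{proposition}
\begin{proof}
On $K\tensor A$ the map $F^*$ is the $Q$-th power on $K$ and the identity on $A$. So for $j\neq i$ the bundle $F^*\cE(\sigma,i-1)$ has the same lattices above $M_j$ as $\cE(\sigma,i)$, and (\ref{small}) applies to them. Above $M_i$ its lattices are given by (\ref{lattices}) with $r=m$.

Let $i$ be a matrix slot and $X=X_i$. We claim that $H=1+\varphi_iX$ is an isomorphism. Away from the marked points $\varphi_i$ is regular, so $H\in\SL_2(\cO_{v,A})$. Above $z_i$ we get from (\ref{system})
$$H(1+\xi_i^qX)=1+\epsilon_i\xi_iX\in\SL_2(\cO_{v,A}),$$
because $v(\epsilon_i\xi_i)\geq1-\delta$. This corresponds to $X_i'=0$. Above another marked point $P$, Lemma \ref{poles}(2) gives
$$H=(1+\alpha_{i,P}X)(1+c_{ij}\eta X)(1+\rho X),\qquad\eta=\xi_j^{Q^{[i-j]}},$$
with the middle factor present only for $P=z_j$. The last factor fixes the lattice, and at most one of the other two differs from $1$. If $i$ is added to $j$, then $XX_j=0$ and so
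$$(1+c_{ij}\eta X)(1+\eta X_j)=1+\eta(X_j+c_{ij}X).$$
If $\alpha_{i,P}=1$, we apply the constant matrix $1+X\in\SL_2(A)$ to the lattice. This conjugates $X_j$, respectively moves $L_\tau^+$. In all cases we obtain the lattice of $\cE(\sigma',i)$.

Let $i$ be a flag slot. We take $H=\lambda_i(h_i)$, which again lies in $\SL_2(\cO_{v,A})$ away from the marked points. At a zero $v$ of $h_i$ the lattice is spanned by $\zeta_v^{-q}L_i^+$ and $\zeta_v^qL_i^-$. Since $v(h_i)=(q-1)v(\zeta_v)$, its image is spanned by $\zeta_v^{-1}L_i^+$ and $\zeta_vL_i^-$, as required for $r=0$. At a pole the same holds with the two lines exchanged. Above a marked point $P\notin M_i$ we write $H=\lambda_i(h_i(P))\,\lambda_i(h_i/h_i(P))$. The second factor is congruent to $1$ modulo $z-P$ and thus fixes the lattice. By (\ref{values}) the first factor has the effect prescribed by step $i$.
\end{proof}

Now let $\sigma$ be the state of Lemma \ref{program} and define $\cE:=\cE(\sigma,0)$ on $C\times T$. Applying the proposition $m$ times over $R'$ we find
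$$\Fr^*\cE\cong\cE(f^*\sigma,m)=\cE(f^*\sigma,0)=(\id\times f)^*\cE.$$

To study subbundles we use the following formula. For a non-zero vector $x\in\Omega(C)^2$ let $v(x)$ be the minimum of the valuations of its coordinates. In a bundle on $C_\Omega$ given by matrices $\gamma_v$, the line subbundle $\cL$ which is generically spanned by $x$ satisfies
\begin{equation}\label{degree}
\frac{\deg\cL}{d}=\sum_{P\in\bP^1(\Omega)}\ \sum_{v|P}\frac{e_v}{d}\,v(\gamma_v^{-1}x),\qquad\text{where }\sum_{v|P}\frac{e_v}{d}=1.
\end{equation}
Let $u\in T(\Omega)$ with $g(u)=0$. The proposition applies to the first $\tau-1$ steps, after which both lines $L_\tau^\pm$ are spanned by $e_1$. We pull back once more and take $x=e_1$ in $(F^\tau)^*\cE_u$. Each point of $M_\tau$ contributes at least $q/(q-1)$ to (\ref{degree}). Each other marked point contributes at least $-\delta$, and the remaining points contribute $0$. The sum is at least $2-\nu\delta>0$. So $(F^\tau)^*\cE_u$ is unstable, and hence so is $\Fr^*\cE_u$.

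After extending scalars to $\bF_q$, this gives parts (2) and (3) of Theorem \ref{embedding}.

\section{Stability}\label{stability}

To prove part (1) of Theorem \ref{embedding} we use the slots $1$ and $2$, together with the large number of branch points of $C\to C_1$.

\begin{lemma}\label{lowdegree}
A rational function of degree $\leq d$ on $C_\Omega$ comes from $C_{1,\Omega}$.
\end{lemma}
\begin{proof}
Let $y$ be such a function and let $\vartheta$ generate the Galois group of $C_\Omega\to C_{1,\Omega}$. Then $\vartheta$ has more than $3d$ fixed points, and $\vartheta^*y-y$ vanishes at those which are not poles of $y$. As its degree is at most $2d$, it is zero.
\end{proof}

Let $u\in T(\Omega)$, and suppose that $\cL\subset\cE_u$ is a line subbundle of degree $\geq0$, generically spanned by $x$. We also view $x$ as a map $C_\Omega\to\bP^1$, whose degree is $-\sum_ve_vv(x)$. Then (\ref{degree}) reads
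$$\frac{\deg\cL}{d}=-\frac{\deg x}{d}+\sum_{P\text{ marked}}\Delta_P,\qquad\Delta_P=\sum_{v|P}\frac{e_v}{d}\big(v(\gamma_v^{-1}x)-v(x)\big).$$
For $P\in M_j$ we have $r=m-j$ in (\ref{lattices}), so $|\Delta_P|\leq2BQ^{-j}$ by (\ref{small}). It follows that $\deg x\leq\nu\delta d\leq d/8$. By the lemma, $x$ factors through a map of degree $\leq d_1/8$ on $C_{1,\Omega}$.

Let $P\in M_j$ with $j\in\{1,2\}$, let $L$ be the line attached to $P$, and put
$$w_j=(|k|-1)Q^{m-j}/(q-1)\geq Q^{-j}.$$
There are $d_1$ points $v$ above $P$, each with $e_v/d=1/d_1$, and their images in $C_1$ are distinct. The difference $v(\gamma_v^{-1}x)-v(x)$ is always $\leq w_j$, and it equals $-w_j$ if $x(v)\neq L$. Thus $\Delta_P\leq-\frac34w_j$, unless $x$ is constant with value $L$. So the two points of $M_j$ together contribute at most $-\frac32w_j$, unless $x$ is constant with value $L_j^+$ or $L_j^-$, in which case they contribute $0$. The four lines are distinct, so the exception occurs for at most one $j$. We obtain the contradiction
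$$\frac{\deg\cL}{d}\leq-\tfrac32Q^{-2}+2\nu BQ^{-3}<0.$$
Hence $\cE_u$ is stable.

Now let $u,u'\in T(A)$ and let $H:\cE_u\to\cE_{u'}$ be an isomorphism. After a faithfully flat extension $A$ is an $\Omega$-algebra. By (\ref{small}) the entries of $H$ lie in $\Gamma\tensor_\Omega A$, where $\Gamma$ is the space of functions on $C_\Omega$ which have valuation $\geq-2\delta$ above the marked points and are regular elsewhere. These functions have degree $\leq2\nu\delta d\leq d/4$, so they come from functions of degree $\leq d_1/4$ on $C_{1,\Omega}$. Let $P\in M_1\cup M_2$. Since $C_1$ is \'etale above $P$, their valuations there are integers $>-1$. So they are regular above $P$, and evaluation at the $d_1$ points above $P$ is injective on $\Gamma$, hence on $\Gamma\tensor A$.

Choose $\beta\in\SL_2(k)$ in (\ref{lattices}). As $\gamma_v^{-1}H\gamma_v$ is integral, the lower left entry of $\beta^{-1}H\beta$ vanishes at all $v$ above $P$, and therefore identically. Thus $H$ preserves the lines spanned by $e_1$, $e_2$ and $e_1+e_2$, so it is a scalar $y$.

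Finally consider a point $v$ above the slot containing $x_le_{12}$. There we get
$$y\big(1+\eta\,(x_l(u)-x_l(u'))e_{12}\big)\in\GL_2(\cO_{v,A}),$$
where $\eta\in K$ has a pole at $v$ by Lemma \ref{poles}(3). The diagonal entries show that $y$ is a unit of $\cO_{v,A}$, and then the upper right entry shows that $x_l(u)=x_l(u')$. So $u=u'$.

The proof of Theorem \ref{embedding} is now complete.

\section{The clock argument over finite fields}\label{clock}

In view of Lemma \ref{orbits} we now want to express arithmetic conditions by the requirement that an orbit avoids a closed subset. The next proposition shows that in this way one can run two loops in succession and then impose arbitrary equations on the result.

\begin{proposition}\label{loops}
Let $k$ be a finite field, let $\Phi_1,\Phi_2:\bA^e_k\to\bA^e_k$ be polynomial maps and let $G_l$ be finitely many polynomials on $\bA^e_k$. Then there are an affine space $Y$, an admissible subset $Z\subset Y$ and polynomial maps $\Psi:Y\to Y$ and $\iota:\bA^e\times\bA^1\to Y$, all defined over $k$, such that:
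\begin{enumerate}
\item Let $x\in\Fbar^{\,e}$ and let $t\in\Fbar^*$ have order $N$. Then the orbit of $\iota(x,t)$ avoids $Z$ if and only if $G_l(\Phi_2^N\Phi_1^N(x))=0$ for all $l$.
\item If $x\in\Omega^e$ and $t\in\Omega$ is transcendental over $\bF_p$, then the orbit of $\iota(x,t)$ avoids $Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $c_n=(1-t^{n+1})^{p-1}$ and define sequences by
\begin{align*}
w_{n+1}&=c_nw_n,\\
w'_{n+1}&=c_nw'_n+w_n,\\
x_{n+1}&=\Phi_1(x_n),\\
x'_{n+1}&=(1-w_n)\,\Phi_2(x'_n)+w_n\Phi_1(x_n),\\
y_{l,n+1}&=(1-w'_n)\,y_{l,n}+w'_nG_l(\Phi_2(x'_n)),\\
z_{l,n+1}&=(1-w'_n)\,y_{l,n}z_{l,n}+w'_nG_l(\Phi_2(x'_n)).
\end{align*}
The initial values are $w_0=1$, $x_0=x$ and $0$ for the other sequences. The tuples
$$\big(t,\ t^{n+1},\ w_n,\ w'_n,\ x_n,\ x'_n,\ (y_{l,n})_l,\ (z_{l,n})_l\big)$$
form the orbit of a point $\iota(x,t)$ under a polynomial map $\Psi$. Let $Z$ be the union over $l$ of the sets $w=w'=z_l-1=0$.

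We have $w_n=\prod_{i=1}^n(1-t^i)^{p-1}$. For transcendental $t$ this never vanishes, which proves (2).

Let $t$ have order $N$. Then $N$ is prime to $p$ and $\prod_{i=1}^{N-1}(1-t^i)=N$. Therefore
$$w_n\neq0\ \text{ for }n<N,\qquad w_{N-1}=1,\qquad w_n=0\ \text{ for }n\geq N.$$
Since $c_{N-1}=0$, we get $w'_N=1$ and $x'_N=\Phi_1^N(x)$, whatever the earlier terms were. The sequence $c_n$ has period $N$, so for $i\geq0$
$$w'_{N+i}=w_i,\qquad x'_{N+i}=\Phi_2^i\Phi_1^N(x).$$
In particular $w'_{2N-1}=1$, and $w_n=w'_n=0$ holds exactly for $n\geq2N$. Put $b_l=G_l(\Phi_2^N\Phi_1^N(x))$. Then $y_{l,2N}=z_{l,2N}=b_l$, and thus
$$y_{l,2N+i}=b_l,\qquad z_{l,2N+i}=b_l^{\,i+1}\qquad(i\geq0).$$
So the orbit meets $Z$ if and only if some $b_l$ is a root of unity. In $\Fbar$ this means that some $b_l$ is non-zero.
\end{proof}

\section{The case of one parameter}\label{oneparameter}

In this section we prove part (1) of Theorem \ref{main}. We need Matiyasevich's theorem on singlefold representations (\cite{Mat}, Section 7.2). It says that for every recursively enumerable set $W\subset\bN^2$ there is an equation with two parameters, built from variables and natural numbers by addition, multiplication and $x\mapsto2^x$, which has exactly one solution in natural numbers if the parameters lie in $W$, and none otherwise.

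We apply this to $W=\{(j,a_0)\mid a_0\in W_j\}$. Introduce a new unknown for each subterm of the equation. For each product $bb'$ also introduce an unknown for $b+b'$, and use $2bb'=(b+b')^2-b^2-b'^2$. The new unknowns are determined by the old variables. So we obtain finitely many expressions with integer coefficients
$$D_l(j,a)=\gamma_l+\gamma'_lj+\sum_{i=0}^r\big(\alpha_{li1}a_i+\alpha_{li2}a_i^2+\alpha_{li3}2^{a_i}\big),$$
such that the system $D_l(j,a)=0$ has exactly one solution $(a_1,\dots,a_r)\in\bN^r$ if $a_0\in W_j$, and none otherwise. Choose distinct odd primes $\ell_0,\dots,\ell_r$ different from $p$.

\begin{lemma}\label{decode}
There are $\Phi_1,\Phi_2,G_l$ as in Proposition \ref{loops} and a polynomial map $x:\bA^2\to\bA^e$, all defined over $\bF_p$, with the following property. Let $j\in\bN$ and let $t\in\Fbar^*$ have order $N$. Then all $G_l$ vanish at $\Phi_2^N\Phi_1^N(x(t,t^j))$ if and only if $N$ is of the form $\prod_i\ell_i^{a_i}$ and $D_l(j,a)\equiv0\bmod N$ for all $l$.
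\end{lemma}
\begin{proof}
We use variables $t,t',b_0,\dots,b_r$ and triples of variables $u,u^{(0)},\dots,u^{(r)}$. The point $x(t,t')$ is given by $b_i=t$ and $u=u^{(i)}=(1,1,t)$. Put
$$m_i=\prod_{i'\neq i}\ell_{i'},\qquad\chi_i(b)=1-\frac{1+b+\dots+b^{\ell_i-1}}{\ell_i},\qquad\rho(u)=(tu_1,\,tu_1^2u_2,\,u_3^2).$$
Then $\chi_i(1)=0$, and $\chi_i(b)=1$ if $b$ has order $\ell_i$. Moreover $\rho^n(1,1,t)=(t^n,t^{n^2},t^{2^n})$. The map $\Phi_1$ sends $b_i$ to $b_i^{m_i}$ and fixes the other variables. The map $\Phi_2$ fixes $t,t'$ and is otherwise given by
$$b_i\mapsto b_i^{\ell_i},\qquad u\mapsto\rho(u),\qquad u^{(i)}\mapsto(1-\chi_i(b_i))\,u^{(i)}+\chi_i(b_i)\rho(u).$$
As equations we take $b_i=1$ for all $i$, together with
\begin{equation}\label{binomial}
t^{\gamma_l}(t')^{\gamma'_l}\prod_{i=0}^r\prod_{c=1}^3\big(u^{(i)}_c\big)^{\alpha_{lic}}=1,
\end{equation}
where the negative powers are moved to the right hand side.

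After both loops $b_i=t^{(\ell_0\cdots\ell_r)^N}$. This equals $1$ if and only if $N=\prod_i\ell_i^{a_i}$ for some $a_i$. Assume this. At the start of the second loop $b_i$ has order $\ell_i^{a_i}$, and $a_i\leq N$. If $a_i>0$, the factor $\chi_i(b_i)$ is $1$ in the $a_i$-th application of $\Phi_2$ and $0$ in all later ones. If $a_i=0$, it is always $0$. In both cases the final value of $u^{(i)}$ is $(t^{a_i},t^{a_i^2},t^{2^{a_i}})$. So for $t'=t^j$ equation (\ref{binomial}) says that $t^{D_l(j,a)}=1$.
\end{proof}

Apply Proposition \ref{loops} and then Lemma \ref{orbits} to these data, with $k=\bF_p$. This gives a curve $C/\bF_q$ and a family $\cE$ on $C\times T$, both independent of $j$. Write $\ell=\ell_0$. We define $\cE_j$ as the pull-back of $\cE$ under
$$s\mapsto\big(\iota(x(t,t^j),t),\,s\big),\qquad\text{where } t=s^\ell.$$
The family $\cE$ is given by finitely many gluing matrices, so $\cE_j$ is computed from $j$ by a substitution.

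If $s$ is transcendental, it has degree $\ell\geq3$ over $\bF_p(t)$. By Proposition \ref{loops}(2) and Lemma \ref{orbits}(2), the generic point of $\bA^1$ is mapped to $T$, and the generic fibre of $\cE_j$ is strongly stable. In particular $\cE_j$ is defined over a dense open subset of $\bG_m$.

Assume that $W_j$ is finite. Let $s\in\Sigma(\cE_j)$ and let $N$ be the order of $t=s^\ell$. By Lemma \ref{orbits}(1), Proposition \ref{loops}(1) and Lemma \ref{decode} we have $N=\prod\ell_i^{a_i}$ and $D_l(j,a)\equiv0\bmod N$. Since $3^{a_i}\leq N$, we have
$$|D_l(j,a)|\leq c\,\big(j+N^{\log2/\log3}\big)$$
with a constant $c$ independent of $N$. So if $N$ is large, then $D_l(j,a)=0$ for all $l$. This system has only finitely many solutions $a$, one for each element of $W_j$. Hence $N$ is bounded and $\Sigma(\cE_j)$ is finite.

Assume that $W_j$ is infinite. For $a_0\in W_j$ let $a$ be the corresponding solution, put $N=\prod\ell_i^{a_i}$ and choose $s\in\Fbar^*$ of order $\ell N$. Then $t=s^\ell$ has order $N$, so the orbit avoids $Z$. By Lemma \ref{orbits}(2) we have $s\in\Sigma(\cE_j)$ provided that $[\bF_p(s):\bF_p(t)]\geq3$. We claim that this holds for all large $a_0$.

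Let $o(n)$ denote the order of $p$ modulo $n$. The degree in question is $o(\ell N)/o(N)$, and $o(N)$ is the least common multiple of the $o(\ell_i^{a_i})$. For $i>0$ the $\ell$-adic valuation of $o(\ell_i^{a_i})$ is at most that of $\ell_i-1$. For large $a_0$ the $\ell$-adic valuation of $o(\ell^{a_0})$ is $a_0-c'$, where $c'$ is the $\ell$-adic valuation of $p^{\ell-1}-1$. So $\ell$ divides $o(\ell N)/o(N)$ for large $a_0$, which proves the claim. Therefore $\Sigma(\cE_j)$ contains elements of arbitrarily large order.

This establishes part (1) of Theorem \ref{main}.

\section{Enumerable sets}\label{enumerable}

It remains to prove (a)$\Rightarrow$(b) in part (2). Let $A\subset\Fbar^{\,r}$ be recursively enumerable and stable under the Frobenius of a finite field $k$ with $\kappa$ elements. Let $A'$ be the set of $(P_0,\dots,P_r)\in k[X]^{r+1}$ such that $P_0$ is irreducible and $(P_1(\omega),\dots,P_r(\omega))\in A$ for one, and hence every, root $\omega$ of $P_0$. This set is recursively enumerable.

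By Demeyer's theorem \cite{Demeyer}, every recursively enumerable relation over $k[X]$ is Diophantine over $k[X]$. So there is a polynomial $D\in k[X,Y_0,\dots,Y_m]$, with $m\geq r$, such that $A'$ is the projection of the set of solutions of $D=0$ in $k[X]^{m+1}$. Since every finite extension of $k$ is simple, a point $a\in\Fbar^{\,r}$ lies in $A$ if and only if there are $\omega\in\Fbar$ and $P_0,\dots,P_m\in k[X]$ with
\begin{equation}\label{diophant}
D(X,P_0,\dots,P_m)=0,\qquad P_0(\omega)=0,\qquad P_i(\omega)=a_i\quad(1\leq i\leq r).
\end{equation}

We have to describe polynomials of unbounded degree by a bounded number of elements of $\Fbar$. For $\theta,y_0,\dots,y_m\in\Fbar$ put
$$\Pi_n=\prod_{j<n}(X-\theta^{\kappa^j}),\qquad P_{i,n}=\sum_{j<n}y_i^{\kappa^j}\prod_{j'<n,\ j'\neq j}(X-\theta^{\kappa^{j'}}),$$
where $j,j'\geq0$. Then $\Pi_0=1$, $P_{i,0}=0$ and
$$\Pi_{n+1}=(X-\theta^{\kappa^n})\Pi_n,\qquad P_{i,n+1}=(X-\theta^{\kappa^n})P_{i,n}+y_i^{\kappa^n}\Pi_n.$$
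Let $c\geq1$ bound the total degree of $D$, put $\wp(b)=b^\kappa-b$, and write $\wp^n$ for the $n$-th iterate of $\wp$. We use the parameters $u=(a,\omega,b,\theta,y_0,\dots,y_m)$. By the recursions there are polynomial maps $\Phi_1$ and $x$ over $k$ such that the coordinates of $\Phi_1^n(x(u))$ are
$$u,\quad\theta^{\kappa^n},\quad y_i^{\kappa^n},\quad\wp^{cn}(b),\quad\Pi_n(\omega),\quad P_{i,n}(\omega),\quad\Pi_n(b),\quad P_{i,n}(b).$$
We take $\Phi_2=\id$ and choose the $G_l$ so that their vanishing at $\Phi_1^N(x(u))$ means
\begin{equation}\label{tests}
\begin{gathered}
\theta^{\kappa^N}=\theta,\qquad y_i^{\kappa^N}=y_i\quad(0\leq i\leq m),\qquad\wp^{cN}(b)=1,\\
D(b,P_{0,N}(b),\dots,P_{m,N}(b))=0,\\
P_{0,N}(\omega)=0,\qquad P_{i,N}(\omega)=a_i\quad(1\leq i\leq r).
\end{gathered}
\end{equation}

\begin{lemma}\label{poly}
A point $a$ lies in $A$ if and only if (\ref{tests}) has a solution in $\Fbar$ for some $N\geq1$ prime to $p$.
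\end{lemma}
\begin{proof}
Assume (\ref{tests}). Raising the coefficients to the $\kappa$-th power permutes the summands of $P_{i,N}$ cyclically. So $P_i:=P_{i,N}$ lies in $k[X]$, and it has degree $<N$. The polynomial $D(X,P_0,\dots,P_m)\in k[X]$ has degree $\leq cN$ and vanishes at $b$. On the other hand $\wp$ is $k$-linear, $\wp^{cN}(b)=1$ and $\wp(1)=0$. So $b,\wp(b),\dots,\wp^{cN}(b)$ are linearly independent over $k$, and $[k(b):k]>cN$. Hence the polynomial is zero, and (\ref{diophant}) holds.

Conversely assume (\ref{diophant}). Choose $N$ prime to $p$ and larger than the degrees of all $P_i$. Choose $\theta$ of degree $N$ over $k$, so that $\Pi_N$ is its minimal polynomial, and put $y_i=P_i(\theta)/\Pi_N'(\theta)$. Then $P_{i,N}$ and $P_i$ are polynomials over $k$ of degree $<N$ which agree at $\theta$, so they are equal. Finally let $b$ be any solution of $\wp^{cN}(b)=1$.
\end{proof}

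Apply Proposition \ref{loops} and Lemma \ref{orbits} to these data. Let $S$ be the open set of those $(u,t,s)$ for which $t\neq0$ and $(\iota(x(u),t),s)\in T$. Let $\cE$ be the pull-back of the family to $S$ and put $\pi(u,t,s)=a$.

If $(u,t,s)\in\Sigma(\cE)$, then (\ref{tests}) holds with $N$ the order of $t$, so $a\in A$. Conversely, for $a\in A$ choose $u$ and $N$ by Lemma \ref{poly}, choose $t$ of order $N$, and choose $s\in\Fbar$ of degree $\geq3$ over $k(u,t)$. Then $(u,t,s)\in\Sigma(\cE)$. Thus $\pi(\Sigma(\cE))=A$.

This finishes the proof of Theorem \ref{main}.

\begin{remark}
The clock argument uses that every element of $\Fbar^*$ has finite order, and we do not know whether strong semistability of a single bundle over $\bF_q(s)$ is decidable. An algorithm for this, valid for all curves, would solve Skolem's problem, which asks whether a given linear recurrence sequence of integers $(a_i)$ has a zero. Indeed, suppose that $a_{i+n}=c_0a_i+\dots+c_{n-1}a_{i+n-1}$ with integers $c_j$. Apply Theorem \ref{embedding}, whose proof is effective, to
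$$f(x_1,\dots,x_n)=(x_2,\dots,x_n,\ x_1^{c_0}\cdots x_n^{c_{n-1}}),\qquad g=x_1-1.$$
The bundle at the point $(s^{a_0},\dots,s^{a_{n-1}})$ is strongly semistable if and only if no $a_i$ vanishes.
\end{remark}

\end{document}
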